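# Massive Connectivity with Massive MIMO: Optimal Error Exponents and Sharp Antenna Thresholds for Device Activity Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies an uplink in which a base-station (BS) with $M$ antennas must find the roughly $K=\epsilon N$ active devices among $N$, using Gaussian pilots of length $L$. Liu and Yu showed that the errors of approximate message passing (AMP) decay exponentially in $M$, provided that $N,K,L$ are first sent to infinity in fixed proportions. Here all four parameters grow together, and matching converses are proved. Under proportional growth, we show that the limiting Liu–Yu exponent is optimal over all detectors and is attained without iteration. We also find the sharp number of antennas for which every device is classified correctly. For $K/L\to\infty$, we determine the exact-recovery threshold at every load. With equal received powers, it consists of the two conditions
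$$M>2\frac{K^2}{L^2}\left(\sqrt{\log N}+\sqrt{\log K}\right)^2,\qquad \frac{L^2}{2}\log\left(1+\frac MK\right)>Nh(\epsilon),$$
where $h$ is the binary entropy. A polynomial-time detector attains this threshold for $K$ up to a small multiple of $L^2/\log(eN/K)$.

## I. Introduction

### A. Motivation

Grant-free access requires the BS to recognize the active devices from a superposition of non-orthogonal pilots. The main theorem of Liu and Yu [1, Theorem 4] shows that a large array makes this possible. It states that the missed detection and false alarm probabilities of AMP vanish exponentially in $M$, at an explicit rate.

That theorem leaves three questions open. It concerns one algorithm, so it does not say whether the rate can be improved. It takes $N\to\infty$ before $M\to\infty$, so it does not say how large $M$ must be for all $N$ decisions to be correct. Finally, it requires $K=O(L)$. This paper answers the first two questions and extends the answers to $K/L\to\infty$.

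### B. Prior Work

The AMP approach is developed in [1], [2]. Using the non-rigorous replica method, [3] finds that AMP becomes Bayes-optimal for large $M$.

Covariance methods can identify more than $L$ users [4]. The closest earlier work is that of Fengler, Haghighatshoar, Jung and Caire [5], which rests on a restricted isometry property of Khatri–Rao products [6]. They show that non-negative least squares handles $K=O(L^2/\log^2(N/K))$ users when $M/K\to\infty$, even with unknown path losses. They also give a sufficient condition, with unspecified constants, for exact recovery by exhaustive search. Related sufficient conditions appear in [7], and consistency as $M\to\infty$ is characterized in [8]. With specially designed pilots, order $L^2$ users can be identified once $M$ is large enough [9].

Ramesh, Murthy and Tyagi [10] obtain the order $(K/L)^2\log N$ in a different model, where each antenna sees an independent sensing matrix. Gao et al. [11], [12] derive finite-blocklength bounds and order-wise scaling laws for random access. The scaling law in [11] covers $K=O(L^2)$, and its authors note that the effect of adding further antennas is unknown. To our knowledge, no earlier work gives a sharp antenna threshold for the model of [1].

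Several ideas below come from elsewhere.

- Our fixed-point equation is that of Tse and Hanly [13].
- Refining a rough estimate on fresh samples is used for support recovery in [14].
- The expression $\sqrt{\log N}+\sqrt{\log K}$ is familiar from Gaussian variable selection [15]. Entropy constraints indexed by subsets of users appear in [16], [17].
- Local search is analyzed for sparse regression in [18]. Bit flipping is shown to reach the maximum-likelihood threshold of coherent MIMO detection in [19].
- Wishart and Gaussian matrix densities are compared in [20].
- Strengthening a second-moment bound by concentration is due to Frieze [21].

### C. Main Contributions

1. In the proportional regime of [1], a two-stage linear detector attains the limiting AMP exponent whenever $M\to\infty$ and $M=o(L)$. It recovers the whole active set above an explicit number of antennas $M^*$ (Theorem 1).
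2. For $K/L\to\infty$, a polynomial-time local search succeeds with $(1+\delta)M^*$ antennas if $K\le c_\delta L^2/\log(eN/K)$ (Theorem 2). For known path losses, this removes one logarithm from the scaling law of [5] and gives the exact constant in $M$.
3. No detector has a better exponent. Below $M^*$, every detector fails with probability tending to one (Theorem 3).
4. At higher loads a sum-rate constraint appears. Together with $M^*$, it determines the threshold for exact recovery, including when $K/L^2\to\infty$ (Theorem 4). This answers the question raised in [11] for activity detection with Gaussian pilots.

### D. Organization

Section II gives the model, and Section III defines the detectors. Section IV states their performance and the converse. Section V treats arbitrarily high loads. Section VI evaluates the formulas, and Section VII concludes. The proofs are in the Appendix.

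### E. Notation

Logarithms are natural. The Euclidean and spectral norms are written $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. The $L\times L$ Hermitian matrices form a real Euclidean space of dimension $L^2$ with $\langle X,X'\rangle=\operatorname{tr}XX'$. Densities, volumes and distances of matrices refer to this space, and $G$ denotes its standard Gaussian element. The weight of a binary vector $u$ is $|u|$. Positive constants $c,C$ may change between occurrences and may depend on fixed parameters. "W.h.p." means with probability tending to one as $L\to\infty$.

## II. System Model

We use the model of [1], with the fixed pilot energy absorbed into the noise variance $\sigma^2>0$. The BS observes
$$Y=\sum_{n=1}^N\alpha_na_nh_n^T+\Xi\in\mathbb C^{L\times M}.$$
The activities $\alpha_n\sim\mathrm{Bernoulli}(\epsilon)$, pilots $a_n\sim\mathcal{CN}(0,I/L)$, channels $h_n\sim\mathcal{CN}(0,\beta_nI)$ and noise entries $\Xi_{lm}\sim\mathcal{CN}(0,\sigma^2)$ are independent. The BS knows $A=[a_1,\dots,a_N]$, $\epsilon$, $\sigma^2$ and the gains $\beta_n$. Write $\mathcal K=\{n:\alpha_n=1\}$ and $K=\epsilon N$.

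After rescaling, the gains lie in $[\beta_{\min},1]$ for a fixed $\beta_{\min}>0$. Their empirical distribution converges to a law $p_\beta$ with mean $\bar\beta$, whose support contains $\beta_{\min}$. We consider two regimes as $L\to\infty$.

- **Proportional:** $N/L\to\omega\in(0,\infty)$, and $\epsilon\in(0,1)$ is fixed. This is the regime of [1].
- **Overloaded:** $K/L\to\infty$, $\log N=o(L)$ and $\limsup\epsilon<1$. Here $\epsilon$ may tend to zero.

For a detector $\hat\alpha$, let $P_n^{\rm MD}=\Pr(\hat\alpha_n=0\mid\alpha_n=1)$ and $P_n^{\rm FA}=\Pr(\hat\alpha_n=1\mid\alpha_n=0)$. Let $D$ be the number of wrong decisions, and let $P_e=\Pr(D\ge1)$. All probabilities include the randomness of the pilots.

Put $P_n=a_na_n^H$. For $u\in\{0,1\}^N$, define
$$\Sigma(u)=\sigma^2I+\sum_nu_n\beta_nP_n,\qquad \Sigma_{-n}(u)=\Sigma(u)-u_n\beta_nP_n.$$
We omit the argument when $u=\alpha$. The whitened matrix $Z=\Sigma^{-1/2}Y$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of $(A,\alpha)$. Given $A$, the sample covariance $S=YY^H/M$ is sufficient for $\alpha$.

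## III. User Activity Detection via the Sample Covariance

### A. Target Exponent and Number of Antennas

Let $\tau^2$ be the unique positive solution of
$$\tau^2=\sigma^2+\frac KL\,\mathbb E_{\beta\sim p_\beta}\left[\frac{\beta\tau^2}{\beta+\tau^2}\right].\tag{1}$$
This is the fixed point of the large-$M$ state evolution in [1]. Set $s_n=\beta_n/\tau^2$ and $s=\beta_{\min}/\tau^2$. In the proportional regime, $\tau^2$ has a finite positive limit. In the overloaded regime, $\tau^2\sim K\bar\beta/L$, so $s\to0$.

Define
$$J(x)=x-1-\log x,\qquad b(z)=\frac{\log(1+z)}z,\qquad E(z)=J(b(z))=J((1+z)b(z)).$$
The function $E$ is increasing, and $E(z)\sim z^2/8$ as $z\to0$. The exponent in [1, Theorem 4] is $E(\beta_n/\tau_t^2)$, where $\tau_t^2$ is the AMP state at iteration $t$.

The critical number of antennas is
$$M^*=\min_{0<\theta<1}\max\left\{\frac{\log N}{J(1+\theta s)},\ \frac{\log K}{J\left(\frac{1+\theta s}{1+s}\right)}\right\}.\tag{2}$$
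The first term decreases from infinity and the second increases to infinity, so they are equal at the minimizer $\theta^*$. Using $\log K\sim\log N$ in the proportional regime and $J(1+y)\sim y^2/2$ in the overloaded regime gives
$$M^*\sim\begin{cases}\log N/E(s)&\text{(proportional)},\\[2pt] 2s^{-2}\left(\sqrt{\log N}+\sqrt{\log K}\right)^2&\text{(overloaded)}.\end{cases}\tag{3}$$

### B. Two-Stage Detector

**Definition 1.** Split the antennas into groups of sizes $M_1=\lceil\sqrt M\rceil$ and $M_2=M-M_1$, with sample covariances $S_1$ and $S_2$. Let $\tau_0^2=\sigma^2+K\bar\beta/L$. Compute
$$u_n=\mathbf 1\{a_n^HS_1a_n>\tau_0^2+\beta_n/2\},\qquad w_n=\Sigma_{-n}(u)^{-1}a_n.$$
Declare user $n$ active if $\tau^2w_n^HS_2w_n>(1+s_n)b(s_n)$.

One matrix inversion and the Sherman–Morrison formula give all the filters $w_n$. The cost in the proportional regime is $O(NL(L+M))$.

### C. Local-Search Detector

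**Definition 2.** For $\theta\in(0,1)$, let
$$F_\theta(u)=\|S-\Sigma(u)\|_F^2+(2\theta-1)\sum_n\beta_n^2u_n.$$
Start at $u=0$. A move changes at most two coordinates and keeps $|u|\le2K$. While some move lowers $F_\theta$ by more than $1/L$, make such a move. Output the final vector.

There are at most $L(\|S-\sigma^2I\|_F^2+2K)$ moves. In the overloaded regime this bound has expectation $O(LK^2)$. Each move examines $O(N^2)$ candidates, so the expected running time is polynomial in $N,L,M$.

## IV. Performance of the Proposed Detectors

### A. Proportional Regime

**Theorem 1.** *Consider the two-stage detector in the proportional regime.*

*(a) If $M\to\infty$ and $M=o(L)$, then uniformly in $n$,*
$$P_n^{\rm MD}+P_n^{\rm FA}\le\exp\{-(1-o(1))ME(s_n)\}.$$

*(b) If $\liminf M/M^*>1$, then the detector run on $\min\{M,\lfloor\sqrt L\rfloor\}$ antennas has $P_e\to0$.*

*Proof:* See Appendix B.

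The exponent that AMP approaches after three successive limits, in $L$, $M$ and the iteration count, is thus attained in a joint limit by two linear filtering steps.

### B. Overloaded Regime

**Theorem 2.** *Consider the local-search detector in the overloaded regime. For each $\eta\in(0,1/2)$ there is $c>0$ with the following property. If $K\log(e/\epsilon)\le cL^2$, $Ms^2\to\infty$ and $\theta\in[\eta,1-\eta]$, then for large $L$,*
$$\mathbb ED\le Ne^{-(\theta-\eta)^2Ms^2/2}+Ke^{-(1-\theta-\eta)^2Ms^2/2}+e^{-cL}.\tag{4}$$
*In particular:*

*(a) For each $\delta>0$ there is $c_\delta>0$ such that $K\log(e/\epsilon)\le c_\delta L^2$ and $M\ge(1+\delta)M^*$ imply $P_e\to0$, when*
$$\theta=\frac12+\frac{\sqrt{\log N}-\sqrt{\log K}}{\sqrt{2Ms^2}}.\tag{5}$$

*(b) If $\epsilon$ is fixed, $N=o(L^2)$, $Ms^2\to\infty$ and $Ms^2=o(L)$, then $\theta=1/2$ gives $\mathbb ED/N\le\exp\{-(1-o(1))ME(s)\}$.*

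*Proof:* See Appendix C.

The logarithm is saved because local search needs only a lower isometry bound, and only on differences of activity patterns. Lemma 3 proves such a bound with a single logarithmic factor.

### C. Optimality

**Theorem 3.** *In either regime, every detector satisfies the following.*

*(a) If $Ms^2\to\infty$, then uniformly in $n$,*
$$P_n^{\rm MD}+P_n^{\rm FA}\ge\exp\{-(1+o(1))ME(s_n)\}.$$

*(b) If $\limsup M/M^*<1$, then $P_e\to1$.*

*Proof:* See Appendix D.

Theorems 1 and 2(a) are therefore sharp in $M$. The exponent in Theorem 2(b) is also optimal, because every neighborhood of $\beta_{\min}$ contains a positive fraction of the gains.

## V. Asymptotic Performance at Arbitrarily High Load

Once $K\log(e/\epsilon)$ is comparable to $L^2$, the $L^2$ real entries of $S$ may carry too little information to describe the active set. Let $\beta_{(y)}$ be the $y$-quantile of $p_\beta$. For $t\in(0,1]$, define
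$$Q(t)=\int_0^t\beta_{(y)}^2\,dy,\qquad \Gamma(t)=\frac{\frac{L^2}2\log\left(1+\frac{MQ(t)}{K\bar\beta^2}\right)}{tNh(\epsilon)}.$$
The denominator is the entropy of the weakest $tN$ users. The numerator plays the role of their sum capacity.

**Theorem 4.** *Consider the overloaded regime, with no further restriction on $K$ or $M$.*

*(a) If $\liminf M/M^*>1$ and $\liminf\Gamma(t)>1$ for every $t\in(0,1]$, then the maximum a posteriori (MAP) detector has $P_e\to0$.*

*(b) If $\limsup M/M^*<1$, or if $\limsup\Gamma(t)<1$ for some $t\in(0,1]$, then every detector has $P_e\to1$.*

*Proof:* See Appendix E.

With equal gains $\beta_n=1$, we have $Q(t)=t$. By concavity, $\Gamma$ is then smallest at $t=1$, and Theorem 4 reduces to the two conditions in the abstract.

## VI. Numerical Examples

These examples evaluate the asymptotic formulas for $\beta_n=1$. They are not simulations.

*Proportional load.* Let $K/L\to1$ and $\sigma^2=1/2$. Then $\tau^2\to1$, and the optimal exponent is $E(1)\approx0.0597$. The threshold for exact recovery is about $16.8\log N$ antennas.

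*Sparse activity.* Let $K=N^\nu$ with $0<\nu<1$, and let $M=\mu K$. The critical value of $K\log N/L^2$ is
$$\min\left\{\frac{\mu}{2(1+\sqrt\nu)^2},\ \frac{\log(1+\mu)}{2(1-\nu)}\right\}.$$
For $\nu=1/4$, the first term is the smaller one up to $\mu\approx5.7$, and the second is smaller afterwards. Neither condition of Theorem 4 can therefore be dropped.

*More than $L^2$ users.* Fix $\epsilon$, and let $M=L^p$ with $p>2$. The critical number of active users is
$$K\sim\frac{(p-2)\,\epsilon}{2h(\epsilon)}\,L^2\log L.$$
Beyond the quadratic regime, the number of identifiable users thus grows logarithmically with the array size.

## VII. Conclusion

The limiting exponent of Liu and Yu is a fundamental limit of activity detection with Gaussian pilots. It is attainable in polynomial time when antennas and users grow together. In overloaded systems, exact recovery is governed by a single-user constraint and a sum-rate constraint, both with explicit constants.

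The results assume known gains, as in [1], and the converses concern Gaussian pilots. Two questions remain open here: the threshold when $K=O(L)$ and $\epsilon\to0$, and whether the sum-rate boundary can be reached in polynomial time.

## Appendix

### A. Preliminary Results

Let $\chi_M$ be the average of $M$ independent unit exponentials. We use the following known facts.

**(F1)** [22] We have $\Pr(\chi_M\ge x)\le e^{-MJ(x)}$ for $x>1$, and $\Pr(\chi_M\le x)\le e^{-MJ(x)}$ for $x<1$. If $x$ stays in a compact subset of $(0,\infty)$ and $MJ(x)\to\infty$, these probabilities equal $e^{-(1+o(1))MJ(x)}$.

**(F2)** [23], [24] A $\lambda$-Lipschitz function of a standard real or complex Gaussian vector deviates from its median by more than $y$, in a given direction, with probability at most $e^{-y^2/(2\lambda^2)}$. For fixed Hermitian $B$ and $\delta\le1$,
$$\Pr\left(|a_n^HBa_n-\operatorname{tr}B/L|>\delta\|B\|\right)\le2e^{-c\delta^2L}.$$
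Let $W_k$ be a Wishart matrix, that is, a sum of $k$ independent matrices $gg^H$ with $g\sim\mathcal{CN}(0,I_L)$. Then $\|W_k-kI\|\le C(\sqrt{kL}+L)$ with probability at least $1-2e^{-L}$.

**(F3)** (Hypercontractivity [25].) Let $X,X'$ be jointly Gaussian standard vectors with cross-covariance $\varrho I$, where $0\le\varrho\le1$. Then $\Pr(X\in\mathcal B,X'\in\mathcal B)\le\Pr(X\in\mathcal B)^{2/(1+\varrho)}$ for every Borel set $\mathcal B$.

**(F4)** [13], [26] In the proportional regime, $L^{-1}\operatorname{tr}\Sigma^{-1}-\tau^{-2}\to0$ in probability.

Define
$$q_n=a_n^H\Sigma_{-n}^{-1}a_n,\qquad \mu_n=a_n^H\Sigma a_n,\qquad v_n=\frac{\Sigma^{-1/2}a_n}{\|\Sigma^{-1/2}a_n\|}.$$

**Lemma 1.** *For each $\delta>0$ there are $c,\zeta>0$ such that, for large $L$, the following hold with probability at least $1-e^{-cL}$.*

*(i) In both regimes, $|\mathcal K|\le2K$. Moreover, $|\|a_n\|^2-1|$, $|\tau^2q_n-1|$ and $|v_n^Hv_m|$ are at most $\delta$ for all $n\ne m$.*

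*(ii) In the overloaded regime, $\|\Sigma/\tau^2-I\|\le\delta$.*

*(iii) In the proportional regime, $\|A\|\le C$ with $C$ independent of $\delta$, and $|\mu_n-\tau_0^2-\alpha_n\beta_n|\le\delta$ for all $n$. Also, $\|A_{\mathcal T}^H\Sigma_{-n}^{-1}a_n\|\le\delta$ whenever $n\notin\mathcal T$ and $|\mathcal T|\le\zeta N$. Here $A_{\mathcal T}$ consists of the columns indexed by $\mathcal T$.*

*Proof:* Union bounds over users or pairs of users are harmless, since $\log N=o(L)$. The claims on $|\mathcal K|$ and $\|a_n\|$ follow from Chernoff bounds. Below, $\delta'$ is a small constant depending on $\delta$.

Consider the overloaded regime. For a unit vector $y$, the quantity $L(y^H\Sigma y-\sigma^2)$ is, given $\alpha$, a sum of independent exponentials with means $\beta_n$, $n\in\mathcal K$. By Bernstein's inequality, it lies in $(1\pm\delta')K\bar\beta$ except with probability $e^{-cK}$. Since $K/L\to\infty$, a union bound over a $1/4$-net of size $9^{2L}$ proves (ii). Deleting a user changes $\Sigma$ by $O(1)=o(\tau^2)$ in norm, which gives the claim on $q_n$.

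In the proportional regime, (F2) bounds $\|A\|$. Deleting a user changes $\operatorname{tr}\Sigma^{-1}$ by at most $\sigma^{-2}$. McDiarmid's inequality and (F4) therefore place every $L^{-1}\operatorname{tr}\Sigma_{-n}^{-1}$ within $\delta'$ of $\tau^{-2}$, except with probability $e^{-cL}$. Chernoff bounds likewise place every $L^{-1}\operatorname{tr}\Sigma_{-n}$ within $\delta'$ of $\tau_0^2$. Since $a_n$ is independent of $\Sigma_{-n}$, (F2) gives the claims on $q_n$ and $\mu_n$.

Next, condition on $\alpha$ and on the pilots other than $a_n$, whose matrix we may assume has norm at most $C$. Then $A_{\mathcal T}^H\Sigma_{-n}^{-1}a_n$ is Gaussian with covariance at most $(C'/L)I$. Its norm exceeds $\delta$ with probability at most $2^{|\mathcal T|}e^{-\delta^2L/(2C')}$. There are at most $e^{Nh(\zeta)}$ sets $\mathcal T$, so a small $\zeta$ proves (iii).

Finally, in both regimes, the Sherman–Morrison formula and independence give
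$$|a_n^H\Sigma^{-1}a_m|\le|a_n^H\Sigma_{-n}^{-1}a_m|\le\delta'\|\Sigma_{-n}^{-1}a_m\|,$$
except with probability $e^{-\delta'^2L}$. On the preceding events, the eigenvalues of $\Sigma$ and $\Sigma_{-n}$ lie in $[c\tau^2,C\tau^2]$. Hence $|v_n^Hv_m|\le C\delta'$. ∎

**Lemma 2.** *Let $p_k$ be the density of $W_k$, where $k\ge L$.*

*(a) Everywhere, $p_k\le(2\pi k)^{-L^2/2}e^{L^2}$.*

*(b) If $k/L\to\infty$, then outside a set of $W_k$-probability $o(1)$,*
$$p_k(W)\le(2\pi k)^{-L^2/2}\exp\left\{-\frac{\|W-kI\|_F^2}{2k}+o(L^2)\right\}.$$
*That is, apart from mass $o(1)$, the law of $W_k-kI$ is at most $e^{o(L^2)}$ times the law of $\sqrt k\,G$.*

*Proof:* With respect to Frobenius volume, the complex Wishart density on positive definite matrices is
$$p_k(W)=\frac{(\det W)^{k-L}e^{-\operatorname{tr}W}}{(2\pi)^{L(L-1)/2}\prod_{j=1}^L(k-j)!}.$$
We have $(k-j)!\ge k!/k^j\ge\sqrt{2\pi k}\,k^{k-j}e^{-k}$. If $x_j$ are the eigenvalues of $W/k$, it follows that
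$$p_k(W)\le(2\pi k)^{-L^2/2}\exp\sum_{j=1}^L\left[-kJ(x_j)-L\log x_j\right].$$
Each summand is at most $(k-L)\log(1-L/k)+L\le L$, which proves (a).

For (b), (F2) gives $\max_j|x_j-1|\le C\sqrt{L/k}$ w.h.p. On this set, Taylor expansion shows that the sum is $-\frac k2\sum_j(x_j-1)^2+O(L^2\sqrt{L/k})$. ∎

**Lemma 3.** *Consider the overloaded regime. For a vector $x$ with $x_n\in\{0,\pm\beta_n\}$ and $\ell\ge1$ nonzero entries, write $X=\sum_nx_nP_n$.*

*(a) For each $\delta\in(0,1)$ there is $c>0$ such that, for large $L$ and with probability at least $1-e^{-cL}$,*
$$\|X\|_F^2\ge(1-\delta)\|x\|^2\quad\text{for all such }x\text{ with }\ell\log(eN/\ell)\le cL^2.$$

*(b) For each fixed such $x$ with $\ell\ge2L$ and each $y>0$, we have $\Pr(\|X\|_F\le y)\le(Cy^2/\ell)^{L^2/2}$.*

*Proof:* Let $g_j$ be the eigenvalues of $G$. For $t>0$, we have $e^{-t\|X\|_F^2/2}=\mathbb E_Ge^{i\sqrt t\langle G,X\rangle}$. Integrating over the independent pilots and taking absolute values gives
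$$\mathbb Ee^{-t\|X\|_F^2/2}\le\mathbb E_G\prod_n\prod_{j=1}^L\left(1+\frac{tx_n^2g_j^2}{L^2}\right)^{-1/2}.\tag{6}$$

(a) Define $f(G)\ge0$ by $f(G)^2=\sum_j\log(1+tg_j^2/L^2)$. Since $|x_n|\le1$, concavity gives $\log(1+x_n^2z)\ge x_n^2\log(1+z)$ for $z\ge0$. So (6) is at most $\mathbb Ee^{-\|x\|^2f(G)^2/2}$.

The map $z\mapsto\sqrt{\log(1+z^2)}$ is 1-Lipschitz. By the Hoffman–Wielandt inequality, $f$ is $(\sqrt t/L)$-Lipschitz. Choose
$$t=\min\left\{\frac{\delta L}{72},\ \frac{\delta^2L^2}{64\ell}\right\}.$$
W.h.p., $\|G\|\le3\sqrt L$ and $\|G\|_F^2\ge(1-\delta/8)L^2$. On this event $tg_j^2/L^2\le\delta/8$, and hence $f^2\ge(1-\delta/4)t$. This bounds the median of $f$ from below. By (F2),
$$\Pr\left(f^2<(1-\delta/2)t\right)\le e^{-\delta^2L^2/128}\le e^{-t\ell/2}.$$
Therefore (6) is at most $2e^{-(1-\delta/2)t\|x\|^2/2}$. Markov's inequality yields
$$\Pr\left(\|X\|_F^2<(1-\delta)\|x\|^2\right)\le2e^{-\delta t\|x\|^2/4}\le2e^{-c_1\min\{\ell L,L^2\}},$$
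where $c_1$ depends only on $\delta$ and $\beta_{\min}$.

At most $(2eN/\ell)^\ell$ vectors have support size $\ell$. For small $c$ and large $L$, the logarithm of this count is at most $\frac{c_1}2\min\{\ell L,L^2\}$. The total failure probability is thus at most $2Ne^{-c_1L/2}$.

(b) Put $k=\lfloor\ell/2\rfloor$, and let $W_k'$ be an independent copy of $W_k$. The right side of (6) is at most
$$\mathbb E_G\prod_j\left(1+\frac{t\beta_{\min}^2g_j^2}{L^2}\right)^{-k}=\mathbb E\exp\left\{-\frac{t\beta_{\min}^2\|W_k-W_k'\|_F^2}{2L^2}\right\}\le\left(\frac{e^2L^2}{kt\beta_{\min}^2}\right)^{L^2/2}.$$
The equality is the same Fourier identity. The inequality integrates over $W_k$ using Lemma 2(a). Now apply Markov's inequality with $t=L^2/y^2$. ∎

### B. Proof of Theorem 1

Fix a small $\delta\le\beta_{\min}/4$, and condition on $(A,\alpha)$ in the event of Lemma 1. Constants in $O(\delta)$ below do not depend on $\delta$.

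Let
$$f=\left(\sum_n\left(\sqrt{a_n^HS_1a_n}-\sqrt{\mu_n}\right)^2\right)^{1/2}.$$
Since $a_n^HS_1a_n$ has the law of $\mu_n\chi_{M_1}$, we have $\mathbb Ef^2\le\sum_n\mu_n/M_1=o(N)$. As a function of $Z$, $f$ has Lipschitz constant at most $\|A^H\Sigma^{1/2}\|\le C$. By Lemma 1(iii), each first-stage error contributes at least a positive constant to $f^2$. So by (F2), the set $\mathcal T=\{n:u_n\ne\alpha_n\}$ has size at most $\zeta N$, except with probability $e^{-cL}$.

On this event, put $w_n^*=\Sigma_{-n}^{-1}a_n$. The resolvent identity and Lemma 1(iii) give
$$\|w_n-w_n^*\|=\left\|\Sigma_{-n}(u)^{-1}\left(\Sigma_{-n}-\Sigma_{-n}(u)\right)w_n^*\right\|\le\sigma^{-2}\|A\|\,\|A_{\mathcal T\setminus\{n\}}^Hw_n^*\|=O(\delta).$$
Since $w_n^{*H}\Sigma w_n^*=q_n(1+\alpha_n\beta_nq_n)$, it follows that
$$\tau^2w_n^H\Sigma w_n=1+\alpha_ns_n+O(\delta).$$

Given $(A,\alpha,S_1)$, the second-stage statistic is this number times a copy of $\chi_{M_2}$. By (F1) and the two expressions for $E$, the conditional error probability is at most $e^{-M_2(E(s_n)-O(\delta))}$ for either value of $\alpha_n$.

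Conditioning on $\alpha_n$ multiplies the probability of the exceptional events by at most a constant. Thus
$$P_n^{\rm MD}+P_n^{\rm FA}\le2e^{-M_2(E(s_n)-O(\delta))}+Ce^{-cL}.$$
Here $M_2\sim M=o(L)$, and $E(s_n)$ is bounded away from zero. Letting $L\to\infty$ and then $\delta\to0$ proves (a). Part (b) follows from a union bound over users, $E(s_n)\ge E(s)$, and (3). ∎

### C. Proof of Theorem 2

Put $\delta=\eta/8$, and let $\mathcal G$ be the event of Lemma 1. For the output $\hat\alpha$, define
$$x_n=(\hat\alpha_n-\alpha_n)\beta_n,\qquad X=\sum_nx_nP_n,\qquad e_n=a_n^H(S-\Sigma)a_n.$$
Let $\theta_n=\theta$ for inactive users and $\theta_n=1-\theta$ for active users.

*Step 1: an inequality at termination.* Assume $\mathcal G$ and the event of Lemma 3(a). Since $D\le4K$, we have $D\log(eN/D)\le4K\log(e/\epsilon)$. If $c$ is small enough, Lemma 3(a) therefore applies to $x$.

Partition the errors into groups $\mathcal B$, each of which can be corrected by one move. If $|\hat\alpha|<\lfloor2K\rfloor$, use singletons. Otherwise $|\hat\alpha|\ge|\alpha|$, so each miss can be paired with a distinct false alarm, and the remaining false alarms are singletons.

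Let $X_{\mathcal B}=\sum_{n\in\mathcal B}x_nP_n$. Paired coefficients have opposite signs, and $\langle P_n,P_m\rangle\ge0$. Hence $\|X_{\mathcal B}\|_F^2\le(1+\delta)^2\sum_{n\in\mathcal B}x_n^2$. The stopping rule gives
$$2\langle S-\Sigma-X,X_{\mathcal B}\rangle+\|X_{\mathcal B}\|_F^2-(2\theta-1)\sum_{n\in\mathcal B}\beta_nx_n\ge-\frac1L.$$
Sum over the groups and use $\|X\|_F^2\ge(1-\delta)\|x\|^2$. For large $L$,
$$2\sum_nx_ne_n\ge(1-6\delta)\|x\|^2+(2\theta-1)\sum_n\beta_nx_n=2\sum_{n:x_n\ne0}(\theta_n-3\delta)\beta_n^2.\tag{7}$$

*Step 2: counting errors.* At an error, $x_n=(1-2\alpha_n)\beta_n$. So any estimate satisfying (7) has
$$D\le\bar D:=\frac1{\delta\beta_{\min}^2}\sum_n\big((1-2\alpha_n)e_n-y_n\big)_+,\qquad y_n=(\theta_n-4\delta)\beta_n.$$
Given $(A,\alpha)\in\mathcal G$, the variable $e_n$ has the law of $\mu_n(\chi_M-1)$, where $(1-\delta)^2\le\mu_n/\tau^2\le(1+\delta)^2$.

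Use $z_+\le e^{\lambda z}/\lambda$ with $\lambda=y_nM/\mu_n^2$. Since $y_n/\mu_n\to0$, the moment generating function of $\chi_M$ gives
$$\mathbb E\left[(\pm e_n-y_n)_+\mid A,\alpha\right]\le\frac{\mu_n^2}{y_nM}\exp\left\{-(1-o(1))\frac{y_n^2M}{2\mu_n^2}\right\}.$$
The prefactor is $O(1/(Ms^2))=o(1)$. Also $(\theta_n-4\delta)/(1+\delta)^2\ge\theta_n-6\delta=\theta_n-\eta+2\delta$. Thus, for large $L$,
$$\mathbb E[\bar D\,\mathbf 1_{\mathcal G}]\le Ne^{-(\theta-\eta)^2Ms^2/2}+Ke^{-(1-\theta-\eta)^2Ms^2/2}.\tag{8}$$
The exceptional events contribute at most $2Ne^{-c'L}\le e^{-cL}$ to $\mathbb ED$. This proves (4).

*Step 3: consequences.* Put $z_0=\sqrt{2\log N/(Ms^2)}$ and $z_1=\sqrt{2\log K/(Ms^2)}$. Under the hypothesis of (a), equation (3) gives $z_0+z_1\le1-4\eta$ for large $L$, with $\eta>0$ depending only on the margin in $M$. The choice (5) is $\theta=(1+z_0-z_1)/2$. It satisfies $\theta-\eta\ge z_0+\eta$ and $1-\theta-\eta\ge z_1+\eta$. The right side of (8) is then at most $2e^{-\eta^2Ms^2/2}\to0$, which proves (a).

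For (b), put $\theta=1/2$ in (4), use $E(s)\sim s^2/8$, and let $\eta\to0$ after $L\to\infty$. ∎

### D. Proof of Theorem 3

Suppose that $A$ and all activities except $\alpha_n$ are known. Put $z_n=\beta_nq_n$. By the Sherman–Morrison formula, the log-likelihood ratio of $\alpha_n=1$ against $\alpha_n=0$ is
$$\Lambda_n=M\varphi(z_n,T_n),\qquad\varphi(z,T)=\frac{zT}{1+z}-\log(1+z),$$
where
$$T_n=\frac{a_n^H\Sigma_{-n}^{-1}S\Sigma_{-n}^{-1}a_n}{q_n}=(1+\alpha_nz_n)\frac{\|v_n^HZ\|^2}M.$$

*Part (a).* The conditional sum of the two error probabilities is minimized by the test $\Lambda_n>0$. Its false alarm probability alone is $\Pr(\chi_M>(1+z_n)b(z_n))$.

By Lemma 1, $z_n=(1+o(1))s_n$ on an event that has probability tending to one and does not involve $\alpha_n$. On this event $E(z_n)\sim E(s_n)$, because $s_n$ is bounded and $E(z)\sim z^2/8$ near zero. The claim follows from (F1).

*Part (b).* Extra antennas can be ignored, so we may assume $M=\lfloor(1-\eta)M^*\rfloor$ for a fixed $\eta\in(0,1)$. Since $s$ is bounded, the two denominators in (2) have orders $\theta^2s^2$ and $(1-\theta)^2s^2$. As $\log N\ge\log K$, the minimizer $\theta^*$ is bounded away from zero. Hence $Ms^2\asymp\log N$.

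Put $x_0=1+(\theta^*+\zeta)s$ and $x_1=(1+\theta^*s)/(1+s)$. For a small fixed $\zeta>0$ and large $L$, (F1) gives
$$p_0:=\Pr(\chi_M\ge x_0)\ge N^{-1+\eta/3},\qquad p_1:=\Pr(\chi_M\le x_1)\ge K^{-1+\eta/3}.$$

Call a user *weak* if $\beta_n\le(1+\zeta')\beta_{\min}$, where $\zeta'>0$ is fixed below. W.h.p. there are at least $cN$ weak inactive users and at least $cK$ weak active users. By Lemma 1, we may also assume $\max_n|\tau^2q_n-1|=o(1)$ and $\varrho:=\max_{n\ne m}|v_n^Hv_m|=o(1)$. Condition on such $(A,\alpha)$.

Let $H$ count the weak inactive users with $\|v_m^HZ\|^2\ge Mx_0$. Then $\mathbb EH\to\infty$. These events are invariant under phase rotations of $v_m$, so (F3) bounds the probability of any two of them by $p_0^{2-2\varrho}$. The second-moment inequality gives
$$\Pr(H\ge1)\ge\frac1{(\mathbb EH)^{-1}+p_0^{-2\varrho}}=N^{-o(1)}.$$

The maximum of $\|v_m^HZ\|$ over these users is 1-Lipschitz in $Z$. By (F2), its median is at least $\sqrt{Mx_0}-o(\sqrt{\log N})$. By (F2) again, a bound of the same form holds for the maximum itself w.h.p. The same argument with $p_1$ shows that the minimum over weak active users is w.h.p. at most $\sqrt{Mx_1}+o(\sqrt{\log N})$.

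Since $\sqrt{\log N}\asymp s\sqrt M$, w.h.p. there are a weak inactive user $m$ and a weak active user $n$ with
$$T_m\ge1+(\theta^*+\zeta-o(1))s,\qquad T_n\le1+(\theta^*+\zeta'+o(1))s.$$
The function $\varphi$ increases in $T$, and $\partial_z\varphi=(T-1-z)/(1+z)^2$ is $O(s)$ at these two bounds. Both $z_m$ and $z_n$ are within $(\zeta'+o(1))s$ of $s$. Therefore
$$\Lambda_m-\Lambda_n\ge Ms^2\left(\frac\zeta{1+s}-O(\zeta')-o(1)\right)>0$$
for small $\zeta'$.

If $\alpha$ maximized the posterior, comparison with single flips would give $\Lambda_n\ge\log\frac{1-\epsilon}\epsilon\ge\Lambda_m$. So the MAP detector fails w.h.p. Since it minimizes $P_e$, every detector does. ∎

### E. Proof of Theorem 4

It suffices to prove each claim along a further subsequence of any given subsequence. For (a), any detector may be used along that subsequence, since MAP minimizes $P_e$. Define
$$r^2=\frac{L^2\tau^4}M,\qquad U=\frac K{r^2}\sim\frac M{K\bar\beta^2},\qquad \Delta=\tau^2\left(\frac{ZZ^H}M-I\right).$$
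Note that $Ms^2=\beta_{\min}^2L^2U/K$.

#### 1) Two norm estimates

For a deterministic set $\mathcal J$ with $\epsilon|\mathcal J|\to\infty$, consider the independent centered matrices $R_n=\beta_n(\alpha_nP_n-\epsilon I/L)$. Gaussian moments give
$$\mathbb E\|R_n\|_F^2=\epsilon\beta_n^2(1+O(1/L)),\qquad\mathbb E\|R_n\|_F^4=O(\epsilon),\qquad\mathbb E\langle R_n,R_m\rangle^2=O(\epsilon^2/L^2)\quad(n\ne m).$$
Expanding the square and applying Chebyshev's inequality shows that w.h.p.
$$\Big\|\sum_{n\in\mathcal J}R_n\Big\|_F^2=(1+o(1))\,\epsilon\sum_{n\in\mathcal J}\beta_n^2.\tag{9}$$

When $M\to\infty$, the same computation with $\epsilon=\beta_n=1$ applies to the columns of $Z/\sqrt L$. Moreover, $S-\Sigma=\tau^{-2}\Sigma^{1/2}\Delta\Sigma^{1/2}$. With Lemma 1(ii), we obtain w.h.p.
$$\|\Delta\|_F=(1+o(1))r,\qquad\|S-\Sigma-\Delta\|_F=o(r).\tag{10}$$

#### 2) Converse

By Theorem 3(b), we need only treat $\limsup\Gamma(t)<1$.

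Suppose first that $U\to0$. Using $Q(t)\ge t\beta_{\min}^2$ and $Nh(\epsilon)\le K\log(e/\epsilon)\le K\log N$, we get
$$\Gamma(t)\ge(1-o(1))\frac{Ms^2}{2\log N}\ge(1-o(1))\frac M{M^*}.$$
So Theorem 3(b) applies again.

We may now assume $U\ge c$. Then $M/L\to\infty$, and $\Gamma(t)<1$ implies $L^2=O(Nh(\epsilon))$. Let $\mathcal J$ be the $\lceil tN\rceil$ weakest users, and reveal all other activities. The receiver then knows $S_0=\Sigma-\sum_{n\in\mathcal J}R_n$. Three properties hold w.h.p.

First, by the law of large numbers, the prior probability of the realized $\alpha_{\mathcal J}$ is at most $e^{-(1-o(1))tNh(\epsilon)}$.

Second, $S$ lies in the ball $\mathcal B$ with center $S_0$ and squared radius $(1+o(1))r^2(1+UQ(t))$. This follows from (9) and (10). The cross term is negligible because $\Delta$ is independent of $(A,\alpha)$, and $\langle\Delta,B\rangle$ has mean zero and variance $r^2\|B\|_F^2/L^2$ for fixed $B$.

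Third, the conditional density at the realized $S$ satisfies
$$p(S\mid A,\alpha)=(\det\Sigma)^{-L}M^{L^2}p_M(ZZ^H)\le\left(\frac{L^2}{2\pi er^2}\right)^{L^2/2}e^{o(L^2)}.$$
Here $(\det\Sigma)^L$ is the Jacobian of $X\mapsto\Sigma^{1/2}X\Sigma^{1/2}$. The inequality uses Lemma 1(ii), Lemma 2(b) and (10).

A ball of radius $y$ has volume at most $(2\pi ey^2/L^2)^{L^2/2}$. Given $A$ and the revealed activities, the MAP decision regions for $\alpha_{\mathcal J}$ partition $\mathcal B$. Summing over these regions gives
$$1-P_e\le o(1)+\exp\left\{\frac{L^2}2\log(1+UQ(t))-(1-o(1))tNh(\epsilon)+o(L^2)\right\}\to0.$$

#### 3) Achievability: reduction to approximate recovery

If $K\log(e/\epsilon)=o(L^2)$, Theorem 2(a) applies. So assume $K\log(e/\epsilon)\ge cL^2$. Since $M\ge M^*$, equation (3) gives
$$U\ge c'K\log N/L^2\ge c''.\tag{11}$$

Let $\mathcal U$ be the set of binary vectors whose weight is within $K^{3/4}$ of $K$. W.h.p. $\alpha\in\mathcal U$. Let $\tilde u$ minimize $\|S-\Sigma(u)\|_F$ over $\mathcal U$. By (10), w.h.p.
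$$\|S-\Sigma(\tilde u)\|_F\le\|S-\Sigma\|_F=(1+o(1))r.\tag{12}$$

**Claim.** There is a deterministic $\ell_0$ with $\ell_0\log(eN/\ell_0)=o(L^2)$ such that w.h.p. $\tilde u$ and $\alpha$ differ in at most $\ell_0$ coordinates.

Assume the claim, and choose $\theta$ and $\eta$ as in Step 3 of Appendix C. Let $\hat\alpha$ minimize $F_\theta$ over the Hamming ball of radius $\ell_0$ around $\tilde u$. W.h.p. this ball contains $\alpha$, so $D\le2\ell_0$ and $F_\theta(\hat\alpha)\le F_\theta(\alpha)$. In the notation of Appendix C, the latter inequality reads
$$2\sum_nx_ne_n\ge\|X\|_F^2+(2\theta-1)\sum_n\beta_nx_n.$$
Lemma 3(a) now gives (7), and hence $D\le\bar D$. The derivation of (8) did not restrict the load, and its right side tends to zero. Thus $P_e\to0$.

By (11), it remains to prove the claim when $U\to\infty$ and when $U\to U_0\in(0,\infty)$.

#### 4) Proof of the claim when $U\to\infty$

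The hypothesis on $\Gamma(1)$ gives $Nh(\epsilon)\le(1-\kappa)\frac{L^2}2\log U$ for some fixed $\kappa>0$. Since $\epsilon$ is bounded away from one, it follows that $K\log(e/\epsilon)=O(L^2\log U)$. Choose
$$\ell_0=\max\{K/\log^2U,\ 2L\}.$$
Then $\ell_0\log(eN/\ell_0)=O(L^2\log\log U/\log U)+O(L\log N)=o(L^2)$.

By (12), $\|\Sigma(\tilde u)-\Sigma\|_F\le3r$ w.h.p. Also $|\mathcal U|\le e^{(1+o(1))Nh(\epsilon)}$. Condition on $\alpha$ and apply Lemma 3(b). The probability that some $u\in\mathcal U$ at distance at least $\ell_0$ from $\alpha$ has $\|\Sigma(u)-\Sigma\|_F\le3r$ is at most
$$U^{(1-\kappa+o(1))L^2/2}\left(\frac{C\log^2U}U\right)^{L^2/2}\to0.$$

#### 5) Proof of the claim when $U\to U_0$

Here $M\asymp K\asymp r^2$. By (11), $K\log N=O(L^2)$, so $K=o(L^2)$. Since $K\log(e/\epsilon)\ge cL^2$, we have $\epsilon\to0$. Pass to a subsequence on which
$$Nh(\epsilon)\sim K\log(1/\epsilon)\sim RL^2,\qquad R\in(0,\infty).$$

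Fix $t_0\in(0,1)$. We show that w.h.p. $\tilde u$ misses fewer than $t_0K$ users. Its false alarms outnumber its misses by at most $2K^{3/4}$. Letting $t_0\to0$ slowly then proves the claim with $\ell_0=o(K)$.

By the hypothesis on $\Gamma$ and continuity, there is $\kappa>0$ such that
$$(1+U_0Q(t))e^{-2tR}\ge(1+4\kappa)^2\qquad\text{for }t_0\le t\le1.\tag{13}$$

Condition on $\alpha$ and on the inactive pilots. Discarding probability $o(1)$, we may assume that $\alpha\in\mathcal U$ and that the empirical law of the active gains converges to $p_\beta$, uniformly over the retained $\alpha$. For $\mathcal T\subseteq\mathcal K$ with $|\mathcal T|\ge t_0K$, define
$$B_{\mathcal T}=\Delta+\sum_{n\in\mathcal T}\beta_n(P_n-I/L),$$
$$\mathcal D_{\mathcal T}=\Big\{\sum_{n\in\mathcal T'}\beta_nP_n-\sum_{n\in\mathcal T}\beta_nI/L\ :\ \mathcal T'\cap\mathcal K=\emptyset,\ |\mathcal T'|\le|\mathcal T|+2K^{3/4}\Big\}.$$
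The set $\mathcal D_{\mathcal T}$ is deterministic under the conditioning. Let $d_{\mathcal T}$ be the distance from $B_{\mathcal T}$ to $\mathcal D_{\mathcal T}$.

If $\mathcal T$ is the set missed by $\tilde u$, then (10) and (12) give $d_{\mathcal T}\le(1+o(1))r$. It therefore suffices to show that w.h.p. $d_{\mathcal T}\ge(1+\kappa)r$ for all these $\mathcal T$ simultaneously.

*A single set.* We first show that, for large $L$ and uniformly in $\mathcal T$ and the conditioning,
$$\Pr\left(d_{\mathcal T}\ge(1+2\kappa)r\right)\ge3/4.\tag{14}$$
By compactness, it is enough to consider sequences with $|\mathcal T|/K\to t\in[t_0,1]$. For these,
$$\log|\mathcal D_{\mathcal T}|\le(tR+o(1))L^2,\qquad\sum_{n\in\mathcal T}\beta_n^2\ge K(Q(t)-o(1)).$$

Fix a small $\zeta>0$. In $B_{\mathcal T}$, round each gain up to a multiple of $\zeta$, and delete the resulting classes that have fewer than $\sqrt{KL}$ users. Only $o(K)$ users are deleted. Call the new matrix $B'$.

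Since $\mathbb E\|P_n-I/L\|_F^2=1$, we have $\mathbb E\|B_{\mathcal T}-B'\|_F^2\le(\zeta^2+o(1))K$. For small $\zeta$, Markov's inequality gives $\|B_{\mathcal T}-B'\|_F\le\kappa r$ with probability at least $4/5$.

The matrix $B'$ is a sum of boundedly many independent, scaled and centered Wishart matrices, each with $k/L\to\infty$. Apply Lemma 2(b) to each. Apart from mass $o(1)$, the law of $B'$ is then at most $e^{o(L^2)}$ times that of $\sqrt V\,G/L$. Here $V$ is $r^2$ plus the sum of the squared retained gains, so
$$V\ge r^2(1+U_0Q(t)-o(1)).$$

For this Gaussian matrix, set aside the event $\|G\|_F^2\le(1-\zeta)L^2$. Elsewhere, multiply the largest value of the density by the volume of the balls around $\mathcal D_{\mathcal T}$. The probability of lying within $(1+3\kappa)r$ of $\mathcal D_{\mathcal T}$ is thus at most
$$e^{-c\zeta^2L^2}+|\mathcal D_{\mathcal T}|\left(\frac{e^\zeta(1+3\kappa)^2r^2}V\right)^{L^2/2}.$$
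By (13), this is at most $e^{-c'L^2}$ for small $\zeta$, which absorbs the factor $e^{o(L^2)}$. So w.h.p. $B'$ is at distance more than $(1+3\kappa)r$ from $\mathcal D_{\mathcal T}$. This proves (14).

*All sets.* By (F2), the event
$$\Omega=\left\{\|\sqrt LA_{\mathcal K}\|\le2\sqrt K,\ \|Z\|\le2\sqrt M\right\}$$
holds w.h.p. We use the inequality $\|XX^H-X'X'^H\|_F\le(\|X\|+\|X'\|)\|X-X'\|_F$. It shows that, on $\Omega$, each $d_{\mathcal T}$ is a Lipschitz function of the standard Gaussian array $(\sqrt LA_{\mathcal K},Z)$, with constant
$$O\left(\sqrt K/L+\tau^2/\sqrt M\right)=O(r/L).$$

Extend $d_{\mathcal T}$ from $\Omega$ to the whole space with the same Lipschitz constant. By (14), the extension has median at least $(1+2\kappa)r$. Hence (F2) gives
$$\Pr\left(\Omega\cap\{d_{\mathcal T}<(1+\kappa)r\}\right)\le e^{-c\kappa^2L^2}.$$
There are at most $2^{|\mathcal K|}=e^{o(L^2)}$ sets $\mathcal T$. A union bound proves the claim, and with it Theorem 4. ∎
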